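\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,enumerate,tikz}
\usepackage[a4paper,top=3.3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restated}{Theorem \ref{main}}
\DeclareMathOperator{\tw}{tw}
\def\dd{\hbox{-}}
\newcounter{claim}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{claim}\noindent(\theclaim) \emph{#1}\par\medskip}

\title{One neighbor in a hole: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When does large treewidth force an induced subdivision of a wall? Abrishami, Alecu, Chudnovsky, Hajebi, Spirkl and Vu\v{s}kovi\'c proved that it does in graphs of bounded clique number in which no vertex outside a hole has two neighbors in it, and more generally in ``very sparse'' graphs of bounded clique number. Their proof combines the central bag method with Korhonen's theorem on graphs of bounded degree. We give a short proof of the general result that uses neither. We pass to a minimal induced subgraph of the same treewidth, contract a matching, and apply the Grid Theorem once. The resulting bound is twice the bound in the Grid Theorem.
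\end{abstract}

\maketitle

\section{Introduction}

Throughout, graphs are finite and have neither loops nor parallel edges. Containment refers to induced subgraphs: $G$ \emph{contains} $H$ if a copy of $H$ can be obtained from $G$ by deleting vertices, and $G$ is \emph{$\mathcal H$-free} if it contains no member of the family $\mathcal H$. A \emph{tree decomposition} of $G$ assigns a subset of $V(G)$, called a \emph{bag}, to each node of a tree, so that the ends of each edge of $G$ share a bag, and the nodes whose bags include any given vertex form a non-empty subtree. The \emph{treewidth} $\tw(G)$ is the least $k$ for which this can be done with bags of size at most $k+1$.

Large treewidth is always witnessed by a subgraph, not necessarily induced, that is a subdivided wall. We write $W_{k\times k}$ for the $(k\times k)$-wall, the piece of the hexagonal grid defined in \cite{II}. For $k\geq 3$ it is $2$-connected and has maximum degree three. The following is the Grid Theorem.

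\begin{theorem}[Robertson and Seymour \cite{RS}]\label{grid}
For every $k>0$ there is an integer $f(k)\geq k$ such that, whenever $\tw(G)\geq f(k)$, some subgraph of $G$ is a subdivision of $W_{k\times k}$.
\end{theorem}

For induced subgraphs, more outcomes are needed. Following \cite{V}, a family $\mathcal H$ is \emph{helpful} if, for each $t>0$, there is a bound on the treewidth of the $\mathcal H$-free graphs that contain none of the following: $K_t$, $K_{t,t}$, a subdivision of $W_{t\times t}$, and the line graph of such a subdivision. Korhonen \cite{Korhonen} showed that these four outcomes suffice for graphs of bounded degree. Constructions of Sintiari and Trotignon \cite{ST} and of Davies \cite{Davies} show that they do not suffice in general.

A \emph{hole} is an induced cycle on four or more vertices. Denote by $\mathcal T_1$ the family of graphs formed by a hole and one further vertex with two or more neighbors in the hole. By Davies' construction, the family obtained by replacing ``two'' with ``three'' is not helpful. In contrast:

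\begin{theorem}[Abrishami, Alecu, Chudnovsky, Hajebi, Spirkl and Vu\v{s}kovi\'c \cite{V}]\label{T1}
$\mathcal T_1$ is a helpful family.
\end{theorem}

The result of \cite{V} is in fact stronger. To state it we need three configurations. Each is formed by three paths and has no edges other than those described.
\begin{itemize}
\item In a \emph{theta}, the paths join the same two vertices, are otherwise disjoint, and have at least two edges each.
\item In a \emph{pyramid}, the paths join one vertex to the three vertices of a triangle and are otherwise disjoint. Each has at least one edge, and at most one has exactly one edge.
\item In a \emph{prism}, the paths are disjoint and join the vertices of one triangle to those of a second, disjoint, triangle.
\end{itemize}
A graph is \emph{sparse} if no vertex outside a hole has two non-adjacent neighbors in that hole. It is \emph{very sparse} if, in addition, it contains no pyramid and no prism. Equivalently, it is $\mathcal T_2$-free, where $\mathcal T_2$ consists of the pyramids, the prisms, and the graphs formed by a hole and one further vertex with two non-adjacent neighbors in the hole. Every pyramid and every prism contains a member of $\mathcal T_1$, and so Theorem~\ref{T1} follows from:

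\begin{theorem}[\cite{V}]\label{T2}
$\mathcal T_2$ is a helpful family.
\end{theorem}

Theorem~\ref{T2} in turn is immediate from the next statement, which is Theorem~1.6 of \cite{V} with an explicit constant. Our purpose is to give a short proof of it.

\begin{theorem}\label{main}
Let $t>0$ and let $c(t)=2f(\max\{t,3\})$. If $G$ is a very sparse graph with no clique of size $t+1$, and $\tw(G)>c(t)$, then $G$ contains a subdivision of $W_{t\times t}$ as an induced subgraph.
\end{theorem}

By the bound of Chuzhoy and Tan \cite{CT} on $f$, one may take $c(t)=O(t^9\operatorname{polylog}t)$.

Here is the plan. Call a vertex \emph{heavy} if its degree is at least three. We first show that two non-adjacent vertices of a very sparse graph either lie in a common hole or are separated by a clique. Two non-adjacent neighbors of a vertex $v$ cannot lie in a hole avoiding $v$, so they are separated by $v$ together with a clique. If $G$ is minimal with its treewidth, then one side of this cutset is as small as it can be. It follows that, apart from some harmless vertices of degree three, the heavy vertices induce a graph of maximum degree at most one. Contracting the edges of this graph at worst roughly halves the treewidth, and every subdivided wall in the contracted graph lifts to an induced one in $G$.

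Several ingredients come from earlier work. From \cite{V} we take the reduction to triangle-free graphs without star cutsets, and the idea of using small cutsets to separate heavy vertices with a common neighbor. In \cite{V}, all these cutsets are used at once, which requires a non-crossing theorem, a weighted central bag and a transfer of balanced separators; the proof then ends with Korhonen's theorem. We look at only one cutset at a time, and need none of these steps. Cutsets formed by a vertex and a clique already appear in the decomposition of $\mathcal T_1$-free graphs by Aboulker, Radovanovi\'c, Trotignon and Vu\v{s}kovi\'c \cite{ARTV}. When members of $\mathcal T_1$ are excluded as subgraphs, they find such a cutset by applying Menger's theorem after deleting the common neighbor, and Theorem~\ref{holeorclique} is our induced substitute for that step. The same hole-or-clique alternative was proved for (theta, wheel)-free graphs in \cite{RTV}, by means of a decomposition theorem. The way we complete a cutset to a clique is that of the ``almost clique separators'' of Bodlaender and Koster \cite{BK}; see \cite{VI} for a similar use of $2$-cutsets. Finally, contracting edges between heavy vertices and then lifting a wall is an idea of Alecu, Chudnovsky and Vu\v{s}kovi\'c \cite{ACV}.

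\subsection{Definitions and notation}
We identify a set of vertices with the subgraph it induces. For a vertex $v$, we write $N(v)$ for its set of neighbors, and $N[v]=N(v)\cup\{v\}$. For a set $X$, we write $N(X)$ for the set of vertices outside $X$ that have a neighbor in $X$. All \emph{paths} are induced, and the \emph{length} of a path counts its edges. A path is \emph{through} $X$ if its interior is non-empty and lies in $X$.

A \emph{cutset} of $G$ is a set $S$ such that $G\setminus S$ has at least two components. It is a \emph{clique cutset} if it is a (possibly empty) clique, and a \emph{star cutset} if $b\in S\subseteq N[b]$ for some vertex $b$. A set $C$ \emph{separates} two vertices if they lie in different components of $G\setminus C$. For a matching $M$, the graph $G/M$ is obtained by contracting the edges of $M$.

Besides Theorem~\ref{grid}, we use only the following standard facts.
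\begin{enumerate}[(F1)]
\item Taking a minor does not increase treewidth.
\item If $S$ is a clique cutset of $G$, then $\tw(D\cup S)=\tw(G)$ for some component $D$ of $G\setminus S$. (In any tree decomposition, a clique lies within a bag; glue along such bags.)
\item If $M$ is a matching of $G$, then $\tw(G)\leq 2\tw(G/M)+1$. (Undoing the contractions at most doubles the size of each bag.)
\end{enumerate}

\subsection{Organization of the paper}
Section~\ref{sec:holes} proves the hole-or-clique alternative. Section~\ref{sec:critical} applies it to very sparse graphs that are minimal with their treewidth. Section~\ref{sec:end} defines the matching and completes the proof of Theorem~\ref{main}.

\section{Holes and clique cutsets}\label{sec:holes}

Our first lemma is a special case of \cite[Lemma~2.1]{V}. We include its proof for completeness.

\begin{lemma}\label{star}
A sparse graph with no clique cutset has no star cutset.
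\end{lemma}

\begin{proof}
Suppose that $S$ is a cutset of such a graph $G$ with $b\in S\subseteq N[b]$, and choose $S$ minimal for this $b$. Then every vertex of $S\setminus\{b\}$ has a neighbor in every component of $G\setminus S$. Since $S$ is not a clique, it includes non-adjacent vertices $x,y$, and neither is $b$. Two paths from $x$ to $y$ through different components of $G\setminus S$ form a hole that avoids $b$. As $b$ is adjacent to $x$ and $y$, this is a contradiction.
\end{proof}

The next lemma is the only place where the exclusion of pyramids and prisms is needed. Its proof uses the same kind of rerouting as \cite[Lemma~6.1]{V}.

\begin{lemma}\label{theta}
Let $G$ be very sparse with no clique cutset, let $H$ be a hole of $G$, and let $r\in N(H)$. Then $r$ has exactly one neighbor in $H$, and some theta in $G$ includes $H\cup\{r\}$.
\end{lemma}

\begin{proof}
Let $b\in H$ be adjacent to $r$, let $b_1,b_2$ be the neighbors of $b$ in $H$, and let $L=H\setminus\{b,b_1,b_2\}$. Since $G$ is sparse, $r$ has no neighbor in $L$. By Lemma~\ref{star}, the graph $G\setminus(N[b]\setminus\{r\})$ is connected. In this graph, let $Q$ be a shortest path from $r$ to a vertex $q$ with a neighbor in $L$. Then $Q$ is disjoint from $H$ and $q\neq r$. Moreover, $r$ is the only neighbor of $b$ in $Q$, and $q$ is the only vertex of $Q$ with a neighbor in $L$.

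If both $b_1$ and $b_2$ have neighbors in $Q\setminus\{q\}$, then a path from $b_1$ to $b_2$ through $Q\setminus\{q\}$ forms a hole with $L$. This hole avoids $b$ and includes the non-adjacent neighbors $b_1,b_2$ of $b$, which is impossible. So we may assume that $b_1$ has no neighbor in $Q\setminus\{q\}$.

Traverse $H\setminus\{b\}$ from $b_1$ to $b_2$, and let $z$ be the first neighbor of $q$. Then $z\neq b_2$, since $q$ has a neighbor in $L$. The path $Q$, together with the path of $H\setminus\{b_2\}$ from $z$ to $b$, forms a hole that avoids $b_2$. Since $b_2$ is adjacent to $b$ and $G$ is sparse, $b_2$ has no neighbor in $Q\setminus\{r\}$.

We now know all the edges between $Q$ and $H$. The interior of $Q$ has no neighbors in $H$. The vertex $r$ is adjacent to $b$, and possibly to $b_2$. The vertex $q$ is adjacent to one vertex, or to two consecutive vertices, of $H\setminus\{b,b_2\}$, at least one of which is in $L$. Thus $H\cup Q$ is a prism if both $r$ and $q$ have two neighbors in $H$, and a pyramid if just one of them does. Hence each has exactly one neighbor in $H$, and $H\cup Q$ is a theta.
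\end{proof}

The first assertion of the following lemma is also proved, in a different way, in \cite[Section~3]{V}.

\begin{lemma}\label{atom}
Let $G$ be very sparse, not complete, and with no clique cutset. Then $G$ is triangle-free, and every two vertices of $G$ lie in a common hole.
\end{lemma}

\begin{proof}
Note that $G$ is $2$-connected.

\sta{\label{P3}Every three-vertex path $y\dd x\dd w$ of $G$ is contained in a hole.}

By Lemma~\ref{star}, there is a path from $y$ to $w$ in $G\setminus(N[x]\setminus\{y,w\})$. Adding $x$ to it gives a hole. This proves \eqref{P3}.
\medskip

Suppose that $G$ has a maximal clique $K$ with $|K|\geq 3$. Since $G$ is connected and not complete, some $w\notin K$ has a neighbor $x\in K$; and $w$ has a non-neighbor $y\in K$ by maximality. By \eqref{P3}, there is a hole containing $y\dd x\dd w$. A third vertex of $K$ lies outside this hole and has two neighbors in it, contrary to Lemma~\ref{theta}. So $G$ is triangle-free.

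Now fix a vertex $a$, and let $Z$ be the union of all holes containing $a$. Since $a$ has two neighbors, and they are non-adjacent, \eqref{P3} shows that $Z\neq\emptyset$. If $Z\neq V(G)$, then some $r\notin Z$ has a neighbor in a hole containing $a$. By Lemma~\ref{theta}, there is a theta containing both $a$ and $r$. But any two vertices of a theta lie in a common hole, so $r\in Z$, a contradiction.
\end{proof}

We deduce:

\begin{theorem}\label{holeorclique}
Let $a,u$ be distinct non-adjacent vertices of a very sparse graph $G$. If no hole of $G$ contains both $a$ and $u$, then some clique of $G$ separates them.
\end{theorem}

\begin{proof}
We use induction on $|V(G)|$. By Lemma~\ref{atom}, $G$ has a clique cutset $K$. We may assume that $K$ does not separate $a$ and $u$, and so some component $D$ of $G\setminus K$ contains neither of them. By induction, a clique $C$ separates $a$ and $u$ in $G\setminus D$. Since $N(D)$ is a clique and paths are induced, no path of $G$ from $a$ to $u$ meets $D$. Hence $C$ separates $a$ and $u$ in $G$ as well.
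\end{proof}

\section{Critical graphs}\label{sec:critical}

A graph is \emph{critical} if each of its proper induced subgraphs has smaller treewidth. In this section, $G$ is a critical very sparse graph that is not complete. By (F2), $G$ has no clique cutset. So, by Lemmas~\ref{star}, \ref{theta} and~\ref{atom}, $G$ has no star cutset and no triangle, and a vertex outside a hole has at most one neighbor in that hole.

We would like to say that no vertex has two heavy neighbors, but we must allow for one exception (see Figure~\ref{fig:tip}). A \emph{tip} is a vertex $a$ of degree three that lies in a hole $H$ with the following properties, where $v$ denotes the neighbor of $a$ outside $H$:
\begin{enumerate}[(i)]
\item besides $a$, exactly two vertices $x,y$ of $H$ are heavy in $G$, and they are adjacent to each other but not to $a$; and
\item $G\setminus(H\cup\{v\})$ is connected and includes a heavy vertex of $G$.
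\end{enumerate}
For each tip $a$ we fix one such hole $H_a$, and call the edge $xy$ the \emph{base} of $a$. Both neighbors of $a$ in $H_a$ have degree two, so $v$ is the only neighbor of $a$ that can be heavy.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[dot/.style={circle,fill=black,inner sep=1.6pt}]
\draw[fill=gray!15] (5.2,0.3) ellipse (1.7 and 1.3);
\node at (5.4,0.1) {\small $G\setminus(H\cup\{v\})$};
\node[dot,label=left:$a$] (a) at (0,0) {};
\node[dot,label=left:$v$] (v) at (0,1.3) {};
\node[dot,label=above:$x$] (x) at (2.4,0.5) {};
\node[dot,label=below:$y$] (y) at (2.4,-0.5) {};
\node at (1.7,0) {\small $H$};
\draw (a)--(v) (x)--(y);
\draw (v)--(4.4,1.2) (x)--(3.9,0.6) (y)--(4.1,-0.4);
\draw[dashed] (a) to[bend left=15] (x);
\draw[dashed] (a) to[bend right=15] (y);
\end{tikzpicture}
\caption{A tip $a$ with base $xy$. Dashed lines are paths of length at least two whose interior vertices have degree two.}
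\label{fig:tip}
\end{figure}

\begin{lemma}\label{twoheavy}
If $a,u$ are distinct heavy neighbors of a vertex $v$, then $a$ or $u$ is a tip.
\end{lemma}

\begin{proof}
The vertices $a,u$ are non-adjacent, and no hole of $G\setminus\{v\}$ contains both. By Theorem~\ref{holeorclique}, some clique $C$ separates them in $G\setminus\{v\}$; choose $C$ minimal. Let $S=C\cup\{v\}$, and let $A$ and $U$ be the components of $G\setminus S$ containing $a$ and $u$, respectively. The minimality of $C$ gives $N(A)=N(U)=S$. Since $S$ is not a star cutset, $C$ is non-empty and $v$ has no neighbor in $C$. Since $G$ is triangle-free, $|C|\leq 2$.

Let $G^+$ be obtained from $G$ by joining $v$ to every vertex of $C$. Then $S$ is a clique cutset of $G^+$. By (F1) and (F2), there is a component $D$ of $G\setminus S$ with $\tw(G^+[D\cup S])\geq\tw(G)$. By the symmetry between $a$ and $u$, we may assume that $D\neq A$. We will show that $a$ is a tip.

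\sta{\label{minimal}If $X\subseteq A$ is connected and $S\subseteq N(X)$, then $X=A$. Also, $V(G)=A\cup S\cup U$.}

Contracting $X\cup\{v\}$ to a single vertex turns $G[D\cup S\cup X]$ into $G^+[D\cup S]$. By (F1) and since $G$ is critical, $D\cup S\cup X=V(G)$. Hence $X=A$ and $D=U$. As $A$ itself is a valid choice of $X$, this proves \eqref{minimal}.
\medskip

If $C=\{x\}$, then by \eqref{minimal}, $A$ is the interior of a path from $v$ to $x$, and so $a$ has degree two, a contradiction. Thus $C=\{x,y\}$ for some edge $xy$. Let $P$ be a shortest path in $A$ from a neighbor of $x$ to a neighbor of $y$. Since $G$ is triangle-free, $H=P\cup\{x,y\}$ is a hole. Let $R$ be a shortest path in $A$ from a neighbor of $v$ to a vertex of $P$. By \eqref{minimal}, $A=P\cup R$.

\sta{\label{nbrs}The only neighbor of $v$ in $A$ is $a$, and $a$ is adjacent to neither $x$ nor $y$.}

If $R$ has length zero, then $A=P\subseteq H$, and $v$ has at most one neighbor in $H$. Otherwise, by the choice of $R$, the first vertex of $R$ is the only neighbor of $v$ in $P\cup R$. The first assertion follows. Consequently, a path from $v$ to $y$ through $A$ contains $a$. Together with a path from $v$ to $y$ through $U$, it forms a hole that contains $a$ and $y$ and avoids $x$. Since $x$ is adjacent to $y$, it is not adjacent to $a$. The same argument applies with $x$ and $y$ exchanged. This proves \eqref{nbrs}.
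\medskip

By \eqref{nbrs}, $a$ is the first vertex of $R$, and since $a$ is heavy, it has at least two neighbors in $A=P\cup R$. If $R$ has length one, then these neighbors are in the hole $H$ and $a\notin H$, which is impossible. If $R$ has length at least two, then $a$ has one neighbor in $R$ and none in $P$, which is also impossible. Therefore $a\in P$ and $A=P$.

Now all neighbors of vertices of $P$ lie in $H\cup\{v\}$. So by \eqref{nbrs}, $a$ has degree three, the other vertices of $P$ have degree two, and $a$ is not adjacent to $x$ or $y$. Both $x$ and $y$ are heavy, since they have neighbors in $U$. Finally, $G\setminus(H\cup\{v\})=U$ by \eqref{minimal}, and $U$ is connected and includes the heavy vertex $u$. Hence $a$ is a tip.
\end{proof}

\begin{lemma}\label{base}
No end of the base of a tip is itself a tip.
\end{lemma}

\begin{proof}
Let $a$ be a tip with base $xy$, let $v$ be the neighbor of $a$ outside $H_a$, and let $L$ be the path of $H_a\setminus\{y\}$ from $x$ to $a$. Suppose that $x$ is a tip. Since $y$ is heavy, $y$ is the neighbor of $x$ outside $H_x$. So $H_x$ contains the first edge of $L$, and hence all of $L$, because the interior vertices of $L$ have degree two. Thus $a$ is an end of the base of $x$. The other end is a heavy neighbor of $a$, and so it is $v$.

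Let $Z=H_x\setminus(L\cup\{v\})$. By (i) applied to $x$, the set $Z$ is non-empty, its vertices have degree two, and it is a component of $G\setminus\{v,x\}$. Since $H_a\setminus\{x\}$ is connected and $a\notin Z$, it follows that $Z$ is disjoint from $H_a$. So $Z$ is a component of $G\setminus(H_a\cup\{v\})$ with no heavy vertex, contrary to (ii) applied to $a$.
\end{proof}

\section{Completing the proof}\label{sec:end}

In this section, subgraphs need not be induced unless we say so.

\begin{theorem}\label{lift}
Let $G$ be a critical very sparse graph that is not complete. Then $G$ has a matching $M$ with the following property. If $F'$ is a $2$-connected subgraph of $G/M$ with maximum degree at most three, then some induced subgraph of $G$ is a subdivision of $F'$.
\end{theorem}

\begin{proof}
Let $M$ be the set of edges of $G$ whose ends are both heavy and are not tips. By Lemma~\ref{twoheavy}, $M$ is a matching, and by Lemma~\ref{base}, the base of every tip belongs to $M$.

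Given $F'$, choose for each of its edges one corresponding edge of $G$, and let $E_0$ be the set of chosen edges. Let $F$ be the subgraph of $G$ whose vertices are the ends of the edges in $E_0$, and whose edges are those of $E_0$ together with every edge of $M$ that has both ends in $V(F)$. Contracting the edges of $M$ in $F$ gives $F'$. Each such edge meets at most three edges of $E_0$, and at least one at each end, so one of its ends has degree two in $F$. Thus $F$ is a subdivision of $F'$. In particular, $F$ has minimum degree at least two.

It remains to show that $F$ is induced. Suppose that $av\in E(G)\setminus E(F)$ with $a,v\in V(F)$. Then $a$ and $v$ are heavy, and $av\notin M$. So we may assume that $a$ is a tip, say with base $xy$, and then $v$ is the neighbor of $a$ outside $H_a$. Since $a$ has degree three in $G$, both edges of $H_a$ at $a$ belong to $F$. The vertices of $H_a\setminus\{a,x,y\}$ have degree two in $G$, so $F$ includes every edge of $H_a$ other than $xy$. It includes $xy$ as well, because $xy\in M$.

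The vertices of $H_a\setminus\{x,y\}$ have degree two in $F$ and are not incident with edges of $M$. Therefore $H_a/xy$ is a cycle of $F'$ in which all vertices, except possibly the contracted one, have degree two in $F'$. Since $F'$ is $2$-connected, it is equal to this cycle. But then $F=H_a$, contrary to $v\in V(F)$.
\end{proof}

We can now prove the main theorem, stated again for convenience.

\begin{restated}
Let $t>0$ and let $c(t)=2f(\max\{t,3\})$. If $G$ is a very sparse graph with no clique of size $t+1$, and $\tw(G)>c(t)$, then $G$ contains a subdivision of $W_{t\times t}$ as an induced subgraph.
\end{restated}

\begin{proof}
For $t<3$, every subdivision of $W_{3\times 3}$ contains an induced subdivision of $W_{t\times t}$, so we may assume that $t\geq 3$. Passing to a minimal induced subgraph with the same treewidth, we may also assume that $G$ is critical. Since $\tw(G)>t$ and $G$ has no clique of size $t+1$, the graph $G$ is not complete. Let $M$ be given by Theorem~\ref{lift}. By (F3),
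\[
\tw(G/M)\geq\frac{\tw(G)-1}{2}\geq f(t).
\]
By Theorem~\ref{grid}, some subgraph $F'$ of $G/M$ is a subdivision of $W_{t\times t}$. It is $2$-connected and has maximum degree three. By Theorem~\ref{lift}, some induced subgraph of $G$ is a subdivision of $F'$, and hence of $W_{t\times t}$.
\end{proof}

\end{document}
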